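# The square-root threshold for chains with infinite memory: perfect simulation and phase transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a strictly positive transition kernel on a finite alphabet, and let $v_n$ measure its dependence on the past beyond distance $n$. We prove that if $v_n=o(n^{-1/2})$, the stationary chain can be perfectly simulated, in the sense that it is a finitary factor of an i.i.d. process. The theorem of Comets, Fernández and Ferrari reaches rates of order $1/n$. Our rate is optimal: for every $\varepsilon>0$ we construct a kernel with $v_n\le\varepsilon n^{-1/2}$ that has several stationary chains, none of them a finitary factor. This proves the conjecture of Berger, Conache, Johansson and Öberg that phase transitions occur at the scale $n^{-1/2}$. We also show that their critical constant is at least $2\sqrt2$, which answers negatively their question whether it equals $2$.

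## 1. Introduction

Let $A$ be a finite alphabet. A *regular kernel* is a continuous, strictly positive function $g(a\mid x)$ of a letter $a\in A$ and a past $x=(\dots,x_{-2},x_{-1})$, with $\sum_a g(a\mid x)=1$. A *$g$-measure* is a stationary law on $A^{\mathbb Z}$ whose conditional probabilities given the past are $g$. At least one exists.

Write $x\sim_n y$ if two pasts have the same last $n$ letters, and set
$$
v_n=\sup_{a,\ x\sim_n y}|g(a\mid x)-g(a\mid y)|,\qquad 
r_n=\sup_{a,\ x\sim_n y}\log\frac{g(a\mid x)}{g(a\mid y)} .
$$
Then $v_n\le r_n\le v_n/\min g$.

A process $X$ is a *finitary factor* if $X=\Phi(U)$, where $U=(U_t)_{t\in\mathbb Z}$ is i.i.d. uniform, $\Phi$ commutes with the shift, and almost surely some finite string $U_{-n},\dots,U_n$ determines $X_0$. Such a map samples any finite window of the stationary process exactly after reading finitely many inputs.

### Previous results

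**Perfect simulation.** Comets, Fernández and Ferrari [CFF] constructed a finitary coding when $\sum_m\prod_{k\le m}a_k=\infty$. Their coefficients satisfy $v_n\le 1-a_n\le |A|v_n$, and their condition fails when $1-a_n\ge c/n$ for some $c>1$ and all large $n$.

Later algorithms use finer information about the kernel [DP, GG, Ga, DLL]. For attractive regular kernels, finitary coding is equivalent to uniqueness [GT]. To my knowledge, no general coding theorem covered the rate $v_n=O(n^{-\alpha})$ for any $\alpha<1$.

**Uniqueness.** The $g$-measure is unique if $\sum v_n^2<\infty$ [JO]. Johansson, Öberg and Pollicott [JOP] (see also [Hu]) proved uniqueness and the Bernoulli property when $v_n=o(n^{-1/2})$. The Bernoulli property does not imply finitary coding. Berger, Conache, Johansson and Öberg [BCJO] proved uniqueness when $\limsup\sqrt n\,r_n<2$.

**Non-uniqueness.** The first example is due to Bramson and Kalikow [BK]. Berger, Hoffman and Sidoravicius [BHS] gave, for each $\varepsilon>0$, an example with $\sum v_n^{2+\varepsilon}<\infty$. Define
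$$
c^*=\inf\Big\{\limsup_n\sqrt n\,r_n:\ g\text{ is a regular kernel with more than one $g$-measure}\Big\}.
$$
In [BCJO, Remark 1] it is conjectured that $c^*<\infty$, and it is asked whether $c^*=2$. Their Remark 2 asks whether the uniqueness theorem holds with $v_n$ in place of $r_n$, possibly with another constant.

### New results

**Theorem A.** If $g$ is regular and $v_n=o(n^{-1/2})$, then its unique $g$-measure is a finitary factor of an i.i.d. process.

**Theorem B.** For every integer $L\ge4$ there is a regular kernel on three letters with at least two $g$-measures and
$$
v_n\le \frac{232}{\sqrt{Ln}},\qquad r_n\le 696\sqrt{\frac Ln}\qquad(n\ge1).
$$
None of its $g$-measures is a finitary factor.

**Theorem C.** If $g$ is regular and $\limsup\sqrt n\,r_n<2\sqrt2$, then the $g$-measure is unique.

Since $L$ is arbitrary, the hypothesis $v_n=o(n^{-1/2})$ cannot be replaced by $v_n\le\varepsilon n^{-1/2}$ for any fixed $\varepsilon>0$, either for perfect simulation or for uniqueness. Theorems B and C also give
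$$
2\sqrt2\le c^*\le1392 .
$$
So the conjecture of [BCJO] is true, and both questions have negative answers.

Theorem A covers every regular kernel with square-summable variations, because $v_n$ is non-increasing. For the binary autoregressions $g(+1\mid x)=q(\theta_0+\sum_k\theta_kx_{-k})$ of [CFF], it covers all coefficients $\theta_k=o(k^{-3/2})$, with arbitrary signs. The criterion of [CFF] reaches order $k^{-2}$.

Unlike the coding of [CFF], ours reads inputs on both sides of the origin, and it requires a finite alphabet and strict positivity. We give no bound on its running time. The exact value of $c^*$ remains open, and the constants in Theorem B are not optimized.

Section 2 proves Theorem B and is independent of the rest. Section 3 proves Theorem C and a mixing lemma. Sections 4 and 5 prove Theorem A.

## 2. Proof of Theorem B

As in [BK, BHS], the kernel has infinitely many levels. Level $k$ controls a bias of size $2^{-k}$, which is read over a time of order $4^k$. At this scaling the reading error does not tend to zero with $k$, so it is not enough for each level to copy the one above it.

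Instead we use a statistic $Y_k$ that is roughly the sum of the first $k$ controls, and level $k$ steers $Y_k$ towards $Y_{k+1}$. We show that this rule sustains both $Y_k\gtrsim k/2$ and $Y_k\lesssim-k/2$.

### The kernel

Let $A=\{0,1,2\}$ and $n_k=256L\cdot4^k$. Let $c_k=1$ for odd $k$ and $c_k=2$ for even $k$. Write $\operatorname{clip}(z)=\max\{-1,\min\{1,z\}\}$.

For a sequence $x$, put $Y_0=0$, and for $k\ge1$ define
$$
Y_k(s)=\frac1{n_k}\sum_{t=s-n_k+1}^{s}\Big[Y_{k-1}(t-n_k)+2^k\Big(L\mathbf 1_{\{x_t=c_k\}}-1-\sum_{1\le j<k,\ c_j=c_k}2^{-j}u_j(t)\Big)\Big],
$$
$$
u_k(t)=\operatorname{clip}\big(Y_{k+1}(t-n_k)-Y_{k-1}(t-n_k)\big).
$$
The definition is not circular: $Y_k$ uses $u_j$ only for $j\le k-2$, and these use only $Y_0,\dots,Y_{k-1}$.

Since $2n_k+3n_{k-1}\le3n_k$ and $13n_{k-2}\le n_k$, induction shows that $Y_k(s)$ depends only on the letters in $(s-3n_k,s]$, and $u_k(t)$ only on those in $(t-13n_k,t-n_k]$. Define
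$$
g(a\mid x_{<t})=\frac1L\Big(1+\sum_{j\ge1:\ c_j=a}2^{-j}u_j(t)\Big),\qquad a=1,2,
$$
and give the remaining mass to $0$. The two sums are at most $2/3$ and $1/3$ in absolute value. Hence $g\ge1/(3L)$, and $g(a\mid\cdot)\le2/L$ for $a=1,2$.

Given $n\ge1$, let $k\ge1$ be least with $13n_k>n$. Pasts with the same last $n$ letters give the same $u_j$ for $j<k$. Therefore
$$
v_n\le\frac{4\cdot2^{-k}}L\le\frac4L\sqrt{\frac{3328L}{n}}\le\frac{232}{\sqrt{Ln}},\qquad r_n\le3Lv_n .
$$
These are the stated bounds.

### Two $g$-measures

Fix $K\ge2$. Define $g_K$ by the formula for $g$, with $u_j$ replaced by $\tilde u_j$, where $\tilde u_j=u_j$ for $j<K$, $\tilde u_K=1$, and $\tilde u_j=0$ for $j>K$. This kernel has finite memory. We work under its stationary law $\mu_K$.

For $1\le k\le K$, the definitions give
$$
Y_k(s)=\frac1{n_k}\sum_{t=s-n_k+1}^s\big[Y_{k-1}(t-n_k)+\tilde u_k(t)\big]+B+N .\tag{2.1}
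$$
Here $B$ comes from the levels $k+2,k+4,\dots$, so $|B|\le\sum_{i\ge1}4^{-i}=1/3$. The noise term is
$$
N=\frac{2^kL}{n_k}\sum_{t=s-n_k+1}^s\big(\mathbf 1_{\{x_t=c_k\}}-g_K(c_k\mid x_{<t})\big).
$$

A Bernoulli variable $\xi$ of mean $m$ satisfies $\mathbb Ee^{\vartheta(\xi-m)}\le e^{m\vartheta^2}$ for $|\vartheta|\le1$. Apply this successively, with $m\le2/L$ and $|\vartheta|=12/(256\cdot2^k)$, to get
$$
\mathbb E\big[e^{\pm12N}\mid x_{\le s-n_k}\big]\le e^{9/8}.\tag{2.2}
$$

The average in (2.1) is a function of $x_{\le s-n_k}$. For $k<K$ its terms satisfy
$$
Y_{k-1}(t-n_k)+\tilde u_k(t)\ge\min\{Y_{k-1}(t-n_k)+1,\ Y_{k+1}(t-n_k)\}.\tag{2.3}
$$
For $k=K$ they equal $Y_{K-1}(t-n_K)+1$.

Put $z_k=\mathbb E\exp(12(k/2-Y_k(0)))$. These numbers are finite, and $z_0=1$. Combine (2.1)–(2.3) with Jensen's inequality for the average and with stationarity. Since $4+9/8-6=-7/8$, we obtain
$$
z_k\le e^{-7/8}(z_{k-1}+z_{k+1})\quad(1\le k<K),\qquad z_K\le e^{-7/8}z_{K-1}.
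$$
As $2e^{-7/8}<1$, the maximum of $z_0,\dots,z_K$ can be attained only at $0$. Thus $z_1\le1$, and Jensen's inequality gives $\mathbb EY_1(0)\ge1/2$. Since $\mathbb EY_1(0)=2(L\mu_K(x_0=1)-1)$,
$$
\mu_K(x_0=1)\ge\frac5{4L}.
$$
Now $g_K\to g$ uniformly and $g$ is continuous. So any weak limit point $\mu^+$ of $(\mu_K)$ is a $g$-measure, and it satisfies the same bound.

Repeat the argument with $\tilde u_K=-1$ and $z_k=\mathbb E\exp(12(k/2+Y_k(0)))$. In place of (2.3), use the upper bound $\max\{Y_{k-1}-1,Y_{k+1}\}$. This gives a $g$-measure $\mu^-$ with $\mu^-(x_0=1)\le3/(4L)$.

### No finitary coding

We use the known large-deviation obstruction [MS, GT]. Let $\mu$ be any $g$-measure. Choose $\mu'\in\{\mu^+,\mu^-\}$ with $|\mu'(x_0=1)-\mu(x_0=1)|=2\varepsilon>0$. Let $E_n$ be the event that the frequency of $1$ in $[1,n]$ differs from $\mu(x_0=1)$ by at least $\varepsilon$. Then $\mu'(E_n)\ge\varepsilon$, and so
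$$
\mu(E_n)\ge\varepsilon e^{-(r_0+\dots+r_{n-1})}=e^{-o(n)}.
$$

In a finitary factor, $\mathbf 1_{\{X_0=1\}}$ lies between two bounded functions of finitely many inputs whose means differ by less than $\varepsilon/2$. Hoeffding's inequality, applied along residue classes, then makes $\mu(E_n)$ exponentially small. So $\mu$ is not a finitary factor. ∎

## 3. Restarting at a random time

The proof of Theorem A conditions the chain repeatedly, so we allow time-dependent kernels.

A *kernel on an interval* $I\subset\mathbb Z$ is a family of probability vectors $p_t(\cdot\mid x)$ on $A$, indexed by $t\in I$ and $x\in A^{(-\infty,t)}$. Let $0<\kappa\le1$, and let $\rho=(\rho_n)_{n\ge0}$ be a non-increasing sequence of positive numbers. The kernel has *type* $(\kappa,\rho)$ if:

- there are nonempty sets $A_t\subset A$ such that, for every $x$, we have $p_t(a\mid x)\ge\kappa$ for $a\in A_t$ and $p_t(a\mid x)=0$ otherwise;
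- $p_t(a\mid x)\le e^{\rho_n}p_t(a\mid y)$ whenever $x\sim_n y$.

A regular kernel has such a type, with $\rho_n=\max\{r_n,1/(n+1)\}$. Call a site $t$ *frozen* if $|A_t|=1$. For finite $I$, let $P_I^x$, or simply $P^x$, be the law of $X_I$ given the past $x$ before $I$. Its support is the set $\prod_{t\in I}A_t$ of *admissible* words.

Put $\Lambda=e^{2\rho_0}$. Suppose $\alpha,\beta,\gamma$ are probability vectors with a common support, on which $|\log(\alpha/\gamma)|\le r\le\rho_0$ and $|\log(\beta/\gamma)|\le r'\le\rho_0$. Then
$$
\sum\frac{\alpha\beta}\gamma=1+\sum\gamma\Big(\frac\alpha\gamma-1\Big)\Big(\frac\beta\gamma-1\Big)\le e^{\Lambda rr'}.\tag{3.1}
$$

### The restarted chain

Let $I=[1,N]$. For $t\le u$ in $I$ and a word $w$ on $[t,u)$, define a probability vector by
$$
q_{t,u}(a\mid w)\ \propto\ \Big(\sup_xp_u(a\mid xw)\cdot\inf_xp_u(a\mid xw)\Big)^{1/2}.
$$
Fix a past $x$, and abbreviate $q=q_{t,u}(\cdot\mid w)$ and $p=p_u(\cdot\mid xw)$. On $A_u$, the function $\xi=\log(q/p)$ takes values in an interval of length $\rho_{u-t}$. Since $\mathbb E_qe^{-\xi}=1$, it follows that $|\xi|\le\rho_{u-t}$.

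Hoeffding's lemma gives $\mathbb E_qe^{\lambda\xi}\le\exp(\lambda\mathbb E_q\xi+\lambda^2\rho_{u-t}^2/8)$ for all real $\lambda$. Taking $\lambda=-1$ shows that $\mathbb E_q\xi\le\rho_{u-t}^2/8$. Hence
$$
\sum q\,(q/p)^\lambda\le\exp\big(\lambda(1+\lambda)\rho_{u-t}^2/8\big)\qquad(\lambda>0).\tag{3.2}
$$

For $n<N$, define under $P^x$
$$
M_t=\prod_{u=t}^N\frac{q_{t,u}(X_u\mid X_{[t,u)})}{p_u(X_u\mid X_{<u})},\qquad W=\frac1n\sum_{t=1}^nM_t .
$$
Under the law $M_tP^x$, the chain forgets its past at time $t$. Thus $\mathbb E^xW=1$. For events $B$ determined by $X_{(n,N]}$, the formula
$$
Q(B)=\mathbb E^x[W\mathbf 1_B]\tag{3.3}
$$
defines a probability measure that does not depend on $x$.

Integrating one letter at a time and using (3.1), we also have
$$
\mathbb E^x[M_sM_t]\le\exp\Big(\Lambda\sum_{j=0}^{N-\max(s,t)}\rho_j\,\rho_{j+|s-t|}\Big).\tag{3.4}
$$

**Lemma 1.** Suppose $\rho_n=o(n^{-1/2})$. Fix an integer $h\ge2$ and $\tau>0$. For all $n\ge n_0(\rho,h,\tau)$, every kernel of type $(\kappa,\rho)$ on $[1,hn]$, and all pasts $x,y$, the laws of $X_{(n,hn]}$ under $P^x$ and $P^y$ are within $\tau$ in total variation.

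*Proof.* Take $N=hn$, and choose $C$ with $\rho_j\le C/\sqrt{j+1}$. Given $\delta>0$, choose $d_0\ge1$ with $\rho_j\le\delta/\sqrt j$ for $j\ge d_0$.

If $d=|s-t|\ge d_0$, the exponent in (3.4) is at most $a(2+\log(N/d))$, where $a=\Lambda C\delta$. For each of the other $O(n)$ pairs it is at most $\Lambda\sum_{j<N}\rho_j^2=o(\log n)$. If $a<1$, it follows that
$$
\limsup_{n\to\infty}\ \sup_{p,x}\ \mathbb E^xW^2\le(e^2h)^a\int_0^1\!\!\int_0^1|s-t|^{-a}\,ds\,dt .
$$
The right side tends to $1$ as $\delta\to0$. So $\mathbb E^x|W-1|\to0$ uniformly, and (3.3) finishes the proof. ∎

### Proof of Theorem C

We bound a moment of $W$ of order slightly above $1$, following the fractional-moment method for multiplicative cascades [KP].

Take $N=2n$. Choose $c>\limsup\sqrt j\,\rho_j$ and $\lambda>0$ such that $\alpha=(1+\lambda)c^2/8<1$. Put $\theta=\lambda/(1+\lambda)$. Constants $C$ below are independent of $n$, $x$, $t$ and $d$.

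Fix $t\le n$, and let $\mathbb E_t$ denote expectation under $M_tP^x$. For $d=1,2,4,\dots$ with $d<2n$, let
$$
J_d=\{s\in[1,n]:\ d/2<|s-t|+1\le d\}.
$$
These sets partition $[1,n]$, and $|J_d|\le d$. For $s\in J_d\cup\{t\}$, write $M_s=M_s'M_s''$, where $M_s'$ collects the factors with $u<t+d$.

For $s\in J_d$, apply (3.4) with the products stopped before time $t+d$. This gives
$$
\mathbb E_t[M_s/M_t'']=\mathbb E^x[M_t'M_s']\le\exp\Big(\Lambda\rho_{|s-t|}\sum_{j<d}\rho_j\Big)\le C .
$$
By (3.2),
$$
\mathbb E_t(M_t'')^\lambda\le\exp\Big(\frac{\lambda(1+\lambda)}8\sum_{j=d}^{2n}\rho_j^2\Big)\le C(n/d)^{\lambda\alpha}.
$$
Since $\theta/(1-\theta)=\lambda$, Hölder's inequality gives
$$
\mathbb E_t\Big(\sum_{s\in J_d}M_s\Big)^\theta\le\Big(\sum_{s\in J_d}\mathbb E_t\frac{M_s}{M_t''}\Big)^\theta\big(\mathbb E_t(M_t'')^\lambda\big)^{1-\theta}\le Cd^\theta(n/d)^{\alpha\theta}.
$$
By subadditivity of $z\mapsto z^\theta$, we get $\mathbb E_tW^\theta\le C\sum_d(d/n)^{\theta(1-\alpha)}\le C$. Averaging over $t$ yields $\mathbb E^xW^{1+\theta}\le C$.

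Now integrate (3.3) over the past of a $g$-measure $\mu$, and apply Hölder's inequality again. For every event $B$ determined by $X_{(n,2n]}$,
$$
Q(B)\le C\mu(B)^{\theta/(1+\theta)}.
$$
If uniqueness fails, there are two distinct ergodic $g$-measures $\mu$ and $\mu'$. The ergodic theorem provides such events $B_n$ with $\mu(B_n)\to0$ and $\mu'(B_n^c)\to0$. Then $1=Q(B_n)+Q(B_n^c)\to0$, a contradiction. ∎

## 4. Fixing most letters without knowing the past

Fix a kernel on a finite interval $I$. A *box* is a product $\prod_{t\in I}Z_t$, where each $Z_t$ is either $A_t$ or a singleton in $A_t$. A *scheme* consists of:

- finitely many labels $\omega$, with probabilities $\zeta(\omega)$ that do not depend on the past;
- a box for each label;
- for each label $\omega$ and each past $x$, a probability measure $K_\omega^x$ on the box of $\omega$.

Its *output* is $G^x=\sum_\omega\zeta(\omega)K_\omega^x$. It is *exact* if $G^x=P^x$ for every $x$. Its *cost* is the $\zeta$-expected fraction of sites with $|Z_t|>1$.

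The *trivial* scheme has one label, the full box, and $K^x=P^x$. Schemes on adjacent intervals are *concatenated* by taking independent labels and setting
$$
K^x_{\omega,\omega'}(ww')=K_\omega^x(w)K_{\omega'}^{xw}(w').
$$
Their outputs multiply in the same way.

**Proposition 2.** Suppose $\rho_n=o(n^{-1/2})$, and let $\varepsilon>0$. There is $N$ such that every kernel of type $(\kappa,\rho)$ on a finite interval of length at least $N$ has an exact scheme of cost at most $\varepsilon$.

Lemma 1 couples two pasts, whereas Proposition 2 couples all pasts at once. We first build a scheme whose output exceeds $P^x$ only on rare words. We then remove these words one memory scale at a time.

### 4.1 Parameters

It suffices to obtain cost $16\varepsilon$ when $\varepsilon=1/h$ for an integer $h\ge8$. Put
$$
\eta_k=\varepsilon2^{-k},\qquad C_0=12\varepsilon^{-3}\Lambda,\qquad C_{k+1}=48\eta_k^{-3}C_k .
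$$
For an integer $b$, put
$$
\delta=\sup_{n\ge b}\sqrt n\,\rho_n,\qquad \ell=hb,\qquad m_k=2^{k^3}b,
$$
$$
\pi_k=\exp\Big(-\frac{\eta_k^2\,2^{k^3}}{8h\delta^2}\Big),\qquad
\Delta_k=8\eta_k^{-2}C_k\delta^2,\qquad
\beta_k=8\eta_k^{-2}2^{(k+1)^3}(k+2)\pi_k .
$$
Choose $b$ so large that the following hold.

- **(P1)** Lemma 1 applies for all $n\ge b$, with $\tau=\varepsilon/2$, for both ratios $2$ and $h-2$.
- **(P2)** $\Lambda h\delta^2\,2^{-k^3/2}\le\eta_k/2$ for all $k\ge0$.
- **(P3)** $e^{\Delta_k}\beta_k\le\eta_k^4/16$ for all $k\ge0$.

This is possible because $\delta\to0$ as $b\to\infty$. To check (P3), take logarithms and assume $\delta\le1$. We have $-\log\pi_k=\delta^{-2}\varepsilon^32^{k^3-2k}/8$. All the other terms are at most $\exp(O((k+1)^2))$, with constants depending only on $\varepsilon$ and $\Lambda$.

### 4.2 Smooth schemes

For finite measures, write $|\alpha|$ for the total mass and $\chi^2(\alpha,\beta)=\sum(\alpha-\beta)^2/\beta$, with $0/0=0$. Then
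$$
\chi^2\Big(\frac\alpha{|\alpha|},\frac\beta{|\beta|}\Big)\le\frac{|\beta|}{|\alpha|^2}\,\chi^2(\alpha,\beta).\tag{4.1}
$$
Indeed, the left side is $(|\beta|/|\alpha|)^2$ times the variance of $\alpha/\beta$ under $\beta/|\beta|$. That variance is at most the mean of $(\alpha/\beta-1)^2$.

Call a scheme on $I$ *$C$-smooth* if, for every label $\omega$,
$$
1+\chi^2(K_\omega^x,K_\omega^y)\le\exp\Big(C\sum_{j=n}^{n+|I|-1}\rho_j^2\Big)\qquad\text{whenever }x\sim_ny,\ n\ge b .
$$
The left side equals $\sum(K_\omega^x)^2/K_\omega^y$. It follows that concatenation preserves $C$-smoothness. By (3.1), the trivial scheme is $\Lambda$-smooth.

Since $1+a\chi\le(1+\chi)^a$ for $a\ge1$, multiplying the bound on $\chi^2$ by $a$ multiplies the smoothness constant by at most $a$.

A *partial scheme* is defined like a scheme, except that its weights sum to less than $1$.

**Lemma 3.** Let $0<\eta\le1/2$ and $C\ge\Lambda$. Suppose a $C$-smooth partial scheme has output $F^x$ and total weight $1-\gamma$, where $\gamma\ge\eta$. By adding one label, with weight $\gamma$ and the full box, one obtains a $12\eta^{-3}C$-smooth scheme whose output satisfies, pointwise,
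$$
G^x\le\max\{P^x,(1+\eta)F^x\}.
$$

*Proof.* Put $R^x=\max\{P^x-F^x,\eta F^x\}$, so that $\gamma\le|R^x|\le2$. Give the new label the measure $R^x/|R^x|$. Then $G^x\le F^x+R^x$, which is the stated bound.

Let $x\sim_ny$ with $n\ge b$, and let $\chi$ be the bound on $\chi^2$ given by $C$-smoothness. Then $\chi^2(P^x,P^y)\le\chi$, and Cauchy–Schwarz gives $\chi^2(F^x,F^y)\le\chi$. For each word $w$,
$$
|R^x(w)-R^y(w)|\le|P^x(w)-P^y(w)|+|F^x(w)-F^y(w)|.
$$
Also $F^y\le R^y/\eta$ and $P^y\le F^y+R^y\le2R^y/\eta$. Therefore $\chi^2(R^x,R^y)\le6\chi/\eta$. By (4.1), the bound after normalization is $12\eta^{-3}\chi$. ∎

### 4.3 Bad blocks

Let $p^{[k]}$ be the kernel obtained by replacing all but the last $m_k$ letters of each past by a fixed letter. It has the same type as $p$. Write $P_k^y$ for its laws.

A *block* is an interval of length $\ell$. Given the past $y$ before a block, call an admissible word $w$ on it *$k$-bad* if
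$$
P_{k+1}^y(w)<e^{-\eta_k}P_k^y(w).
$$
This depends only on $w$ and the last $m_{k+1}$ letters of $y$. Since $P_k^y\to P^y$ and $\sum\eta_k=2\varepsilon$,
$$
P^y(w)\ge e^{-2\varepsilon}P_0^y(w)\quad\text{if $w$ is not $k$-bad for any $k$.}\tag{4.2}
$$

**Lemma 4.** Under either $P^y$ or $P_0^y$, the block is $k$-bad with probability at most $\pi_k$.

*Proof.* The variable $\log(P_k^y/P_{k+1}^y)$ is a sum of $\ell$ increments, each at most $\rho_{m_k}$ in absolute value. By Jensen's inequality and (3.1), each increment has conditional mean at most $\Lambda\rho_b\rho_{m_k}$ under either law. By (P2), these means sum to at most $\eta_k/2$. The Azuma–Hoeffding inequality bounds the probability by
$$
\exp\Big(-\frac{\eta_k^2}{8\ell\rho_{m_k}^2}\Big)\le\pi_k .\qquad∎
$$

### 4.4 The induction

Put $s_i=1/\eta_i=h2^i$ and define
$$
L_0=\ell,\qquad L_{i+1}=2s_im_{i+1}+\Big\lceil\frac{2s_i^2m_{i+1}}{L_i}\Big\rceil L_i .
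$$
These are multiples of $\ell$. By induction,
$$
2s_i^2m_{i+1}\le L_{i+1}\le8s_i^2m_{i+1}.\tag{4.3}
$$
We divide each interval of length $L_i$ into consecutive blocks. Badness of a block always refers to the entire past preceding that block.

**Lemma 5.** Every kernel of type $(\kappa,\rho)$ on an interval of length $L_i$ has a $C_i$-smooth scheme of cost at most $7\varepsilon+4\sum_{k<i}\eta_k$ whose output satisfies, for every past $x$:

- **(a)** $G^x(w)\le P^x(w)$ if no block of $w$ is $k$-bad for any $k\ge i$;
- **(b)** for each block and each $k$, the $G^x$-probability that the block is $k$-bad is at most $(i+2)\pi_k$.

*Proof.* **The case $i=0$.** Take the interval to be $[1,\ell]$, and let $T=(3b,\ell]$. Under $P_0^x$, the chain is Markov of order $b$. Let $\sigma^x$ be the law of $X_{(b,2b]}$, and let $\nu_u$ be the law of $X_T$ given $X_{(b,2b]}=u$. The latter does not depend on $x$.

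Fix one of the laws $\sigma^x$ and one of the laws $\nu_u$, and call them $\sigma$ and $\nu$. By (P1), every $\sigma^x$ is within $\varepsilon/2$ of $\sigma$, and every $\nu_u$ is within $\varepsilon/2$ of $\nu$. Hence, for all $x$ and $v$,
$$
\nu(v)-P_0^x(X_T=v)\le\sum_u\sigma^x(u)\big(\nu(v)-\nu_u(v)\big)^+\le\frac\varepsilon2\nu(v)+\sum_u\sigma(u)\big(\nu(v)-\nu_u(v)\big)^+ .
$$
The right side does not depend on $x$, and its sum over $v$ is at most $\varepsilon$. So there is a probability measure $\nu'$ with
$$
P_0^x(X_T=v)\ge(1-\varepsilon)\nu'(v)\qquad\text{for all }x,v.
$$

Form a partial scheme with labels $v$, weights $(1-4\varepsilon)\nu'(v)$, boxes $\{X_T=v\}$, and measures $P_0^x(\cdot\mid X_T=v)$. These measures depend only on the last $b$ letters of $x$, so the partial scheme is $\Lambda$-smooth. Its output satisfies
$$
(1+\varepsilon)F^x\le\frac{(1+\varepsilon)(1-4\varepsilon)}{1-\varepsilon}P_0^x\le e^{-2\varepsilon}P_0^x .
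$$
Lemma 3 gives a $C_0$-smooth scheme of cost at most $3\varepsilon+4\varepsilon$, with
$$
G^x\le\max\{P^x,e^{-2\varepsilon}P_0^x\}.
$$
Now (a) follows from (4.2), and (b) from Lemma 4.

**From $i$ to $i+1$.** Write $\eta=\eta_i$, $s=s_i$ and $m=m_{i+1}$, and take the interval to be $[1,L_{i+1}]$. Concatenate the trivial scheme on the *buffer* $[1,2sm]$ with level-$i$ schemes on the remaining intervals of length $L_i$. The result is $C_i$-smooth. Denote its weights, measures and output by $\tilde\zeta$, $\tilde K^x_\omega$ and $\tilde G^x$.

Let $B$ be the event that some block after the buffer is $i$-bad. It depends only on letters at times greater than $2sm-m$, so it does not depend on $x$. We claim that
$$
\sum_\omega\tilde\zeta(\omega)\,\sup_x\tilde K_\omega^x(B)\le\eta^2 .\tag{4.4}
$$

For $0\le j\le s$ and a past $y$ ending at time $2jm$, let $f_j(y,\omega)$ be the probability of $B$ when the scheme is continued from $y$ with label $\omega$. By (b) and (4.3), its $\tilde\zeta$-mean is at most $\beta_i$.

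If $y\sim_my'$, the same continuations produce $B$ from both pasts. Smoothness and Cauchy–Schwarz therefore give
$$
f_j(y,\omega)^2\le\exp(C_iL_{i+1}\rho_m^2)\,f_j(y',\omega)\le e^{\Delta_i}f_j(y',\omega).
$$
For $v\in A^m$, let $f_j^v(\omega)$ be the supremum of $f_j(y,\omega)$ over pasts $y$ ending in $v$. Comparing with one fixed such past shows that the mean of $f_j^v$ is at most $(e^{\Delta_i}\beta_i)^{1/2}$. By (P3), this is at most $\eta^2/4$.

Put $\bar f_j=\max_vf_j^v$, and let $j\ge1$. By (P1), the law of the letters in $(2jm-m,2jm]$, given any past ending at $2(j-1)m$, is within $1/2$ of a fixed law $\lambda_j$. Thus, for every label,
$$
\bar f_{j-1}\le\tfrac12\bar f_j+\sum_v\lambda_j(v)f_j^v .
$$
Since $\bar f_s\le1$, the mean of $\bar f_0$ is at most $2^{-s}+\eta^2/2$. This is at most $\eta^2$, because $s=1/\eta\ge8$. The claim (4.4) follows.

Call $\omega$ *good* if $\sup_x\tilde K_\omega^x(B)\le\eta$. By (4.4), good labels have total weight at least $1-\eta$. Form a partial scheme from the good labels, keeping their boxes, with weights $(1-2\eta)\tilde\zeta(\omega)$ and measures $\tilde K_\omega^x(\cdot\mid B^c)$.

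By (4.1), this partial scheme is $4C_i$-smooth. Its missing weight lies in $[2\eta,3\eta]$. Since $(1+\eta)(1-2\eta)\le1-\eta$, its output satisfies $(1+\eta)F^x\le\tilde G^x\mathbf 1_{B^c}$. Lemma 3 now gives a $C_{i+1}$-smooth scheme with
$$
G^x\le\max\{P^x,\ \tilde G^x\mathbf 1_{B^c}\}.\tag{4.5}
$$
The buffer adds at most $\eta$ to the cost, and the new label adds at most $3\eta$.

To check (a), suppose no block of $w$ is $k$-bad for any $k\ge i+1$. If $w\in B$, then (4.5) gives $G^x(w)\le P^x(w)$. If $w\notin B$, the induction hypothesis gives $\tilde G^x(w)\le P^x(w)$, and (4.5) gives the same conclusion.

Finally, (b) follows from $G^x\le P^x+\tilde G^x$, Lemma 4 and the induction hypothesis. ∎

*Proof of Proposition 2.* For all large $k$ we have $\ell\rho_{m_k}\le\eta_k$, so there are no $k$-bad words at all. For a large enough $i$, depending only on $\rho$ and $\varepsilon$, property (a) therefore gives $G^x\le P^x$ everywhere. Both are probability measures, so the scheme is exact. Its cost is at most $15\varepsilon$.

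On any interval of length at least $hL_i$, concatenate such schemes and use the trivial scheme on the remainder. The cost is at most $16\varepsilon$. ∎

## 5. Proof of Theorem A

We want to sample the label of a scheme and then apply Proposition 2 to the conditioned chain. The next lemma keeps that chain in the required class. It uses a decomposition into a finite-memory part and a remainder, as in [Ka, CFF].

**Lemma 6.** Fix a type $(\kappa,\rho)$ with $\rho_n=o(n^{-1/2})$, an integer $N$, and $0<\varepsilon<1$. There is a type $(\kappa',\rho')$ with $\rho_n'=o(n^{-1/2})$ and the following property.

Suppose $p$ has type $(\kappa,\rho)$ on an interval $I$ with $|I|\le N$, and has an exact scheme of cost at most $\varepsilon$. Then there is a random kernel $p'$ on $I$, of type $(\kappa',\rho')$ and taking finitely many values, such that:

1. $A_t'\subset A_t$ for all $t\in I$;
2. $\mathbb E\,P'^{\,x}_I=P_I^x$ for every past $x$;
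3. the expected fraction of sites not frozen by $p'$ is at most $2\varepsilon$.

*Proof.* Merge labels having the same box, so that the labels are boxes $z$. Each admissible word lies in at most $2^N$ boxes and has $P^x$-probability at least $\kappa^N$.

Put $\kappa'=(\varepsilon/4)(\kappa/2)^N$, and choose $m$ with $(1-\varepsilon)e^{N\rho_m}\le1-\varepsilon/2$. Let $\bar x$ be $x$ with all but its last $m$ letters replaced by a fixed letter. On admissible words define
$$
J_z^x=(1-\varepsilon)\zeta(z)K_z^{\bar x}+\kappa'\mathbf 1_z,\qquad J_*^x=P^x-\sum_zJ_z^x .
$$
Give the label $*$ the full box. Exactness and the choices of $m$ and $\kappa'$ imply
$$
J_*^x\ge\tfrac\varepsilon4P^x\ge\kappa' .
$$

The masses of these measures sum to $1$ and do not depend on $x$. Choose a label with these masses as probabilities, and let $J^x$ be its measure. For a word $u$ on the sites of $I$ before $t$, put
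$$
p_t'(a\mid xu)=\frac{J^x[\hat ua]}{J^x[\hat u]} .
$$
Here $J^x[u]$ is the mass of the words beginning with $u$. The word $\hat u$ is obtained from $u$ by replacing each letter forbidden by the chosen box with a fixed allowed letter for that site.

Then $P'^{\,x}_I=J^x/|J^x|$, which gives (1) and (2). Each box $z$ is chosen with probability at least $(1-\varepsilon)\zeta(z)$, which gives (3).

It remains to find the type. Every letter allowed by the box has $p'$-probability at least $\kappa'$. If $x\sim_ny$ and $n\ge m$, then $J_z^x=J_z^y$ and
$$
\frac{J_*^x}{J_*^y}\le1+\frac4\varepsilon\big(e^{N\rho_n}-1\big).
$$
We may therefore take $\rho_n'=\log(1/\kappa')$ for $n<N+m$, and
$$
\rho_n'=\min\Big\{\log\frac1{\kappa'},\ \frac8\varepsilon\big(e^{N\rho_{n-N}}-1\big)\Big\}\qquad(n\ge N+m).
$$
This sequence is non-increasing and is $o(n^{-1/2})$. ∎

We now construct the coding. The use of nested finitary partitions follows [KS, Sp].

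**Scales.** Let $(\kappa^{(0)},\rho^{(0)})$ be the type of $g$, and let $N_0=1$. For $k\ge1$, choose $N_k\ge3N_{k-1}$ large enough for Proposition 2, applied to $(\kappa^{(k-1)},\rho^{(k-1)})$ with $\varepsilon=2^{-k}$. Let $(\kappa^{(k)},\rho^{(k)})$ be the type given by Lemma 6, with the same $\varepsilon$ and $N=3N_k$.

**Partitions.** Split each input $U_t$ into independent uniform variables $V_{t,k}$ and $V_{t,k}'$, $k\ge1$. Put $S_0=\mathbb Z$. A point $t\in S_{k-1}$ belongs to $S_k$ if and only if there is no $s\in S_k$ with $|s-t|<N_k$ and $V_{s,k}<V_{t,k}$.

This recursion follows paths with steps shorter than $N_k$ along which $V_{\cdot,k}$ decreases. The expected number of such paths with $n$ steps from a given site is at most $(2N_k)^n/n!$. So the recursion terminates almost surely, and membership in $S_k$ is decided by finitely many inputs.

The set $S_k$ is a maximal $N_k$-separated subset of $S_{k-1}$. By induction its gaps lie between $N_k$ and $2N_k+3N_{k-1}\le3N_k$. Call the intervals $[s,s')$ between consecutive points of $S_k$ the *$k$-cells*.

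**Kernels.** Put $p^{(0)}=g$. On each $k$-cell $[s,s')$, apply Proposition 2 and Lemma 6 to $p^{(k-1)}$, and use $V_{s,k}'$ to sample the resulting random kernel. Together these samples define a kernel $p^{(k)}$ on $\mathbb Z$ of type $(\kappa^{(k)},\rho^{(k)})$.

At each level, only finitely many kernels on cells can occur, up to translation. Fix the choices in Proposition 2 and Lemma 6 once for each of them. The construction is then measurable and commutes with the shift. The kernel on a $k$-cell is determined by the partitions and the variables $V'$ inside that cell.

The supports $A_t^{(k)}$ decrease with $k$. By stationarity, the probability that site $0$ is not frozen at level $k$ equals the expected fraction of unfrozen sites in the $k$-cell containing $0$. By Lemma 6(3), this is at most $2^{1-k}$.

Hence, almost surely, each $A_t^{(k)}$ is eventually a singleton $\{X_t\}$. To compute $X_0$, construct the kernel on the $k$-cell containing $0$ for $k=1,2,\dots$, and stop when $0$ is frozen. This reads finitely many inputs, so $X$ is a finitary factor.

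**The law of $X$.** Condition on all the partitions, and let $I$ be an interval made of finitely many $k$-cells. Given $p^{(k-1)}$, the kernels sampled on distinct $k$-cells are independent. For a fixed word $w$, the probability $P_I^{(k),x}(w)$ is a product with one factor for each cell. Lemma 6(2) therefore gives
$$
\mathbb E\big[P_I^{(k),x}\mid p^{(k-1)},\ \text{partitions}\big]=P_I^{(k-1),x}.
$$
Since the partitions are nested, iteration gives $\mathbb E[P_I^{(k),x}\mid\text{partitions}]=P_I^{(0),x}$.

Let $\mu$ be any $g$-measure, and let $E$ be an event determined by a finite interval $D$. Take $I$ to be the union of the $k$-cells meeting $D$. Integrating over the past before $I$ yields
$$
\mu(E)=\mathbb E\int P_I^{(k),x}(E)\,\mu(dx).
$$
When all sites of $D$ are frozen at level $k$, the integrand equals $\mathbf 1_E(X)$. Thus
$$
|\mu(E)-\mathbb P(X\in E)|\le|D|\,2^{1-k}.
$$
Letting $k\to\infty$ shows that $X$ has law $\mu$. In particular $\mu$ is unique, and it is a finitary factor. ∎
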